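\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Hb}{\mathbf H}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Ub}{\mathbf U}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\gf}{\mathfrak g}
\newcommand{\hf}{\mathfrak h}
\newcommand{\mf}{\mathfrak m}
\newcommand{\rf}{\mathfrak r}
\newcommand{\zf}{\mathfrak z}
\newcommand{\slf}{\mathfrak{sl}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
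\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A short proof of time change rigidity]{A short proof of time change rigidity for $\slf_2$-induced unipotent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Wei, extending a theorem of Lindenstrauss and Wei, showed that a Kakutani factor map between ergodic nonsplitting $\slf_2$-induced unipotent flows becomes affine after a measurable translation along the flow. We give a short proof of the full theorem that takes no result from either paper. It needs no spectral gap, no property (T), no structure theory of the ambient groups and their lattices, and no smoothing of the time change. Until the final appeal to Ratner's measure classification, the source can be any ergodic action of $\SL_2(\R)$.

The new step writes a diagonal element as a quotient of two large Weyl elements. This gives an exponential bound for the cocycle that controls renormalization.
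\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Ratner and Witte \cite{Ra82,Wi85,Wi87,Ra91}, measurable factor maps between ergodic unipotent flows are algebraic. Whether this persists after a measurable change of speed depends on the flow. Horocycle flows are loosely Kronecker \cite{Ra78}, so for them one must assume some regularity of the time change, as in \cite{Ra86}. The square of a horocycle flow is not loosely Kronecker \cite{Ra79}, and Kanigowski, Vinhage and Wei \cite{KVW} determined which unipotent flows on semisimple quotients are. For semisimple groups without compact factors, Lindenstrauss and Wei \cite{LW23,LW} proved that all the remaining flows are rigid under measurable time changes. Nguyen and Wei \cite{NW} extended this to $\slf_2$-induced flows on quotients of arbitrary linear algebraic groups. Their argument adapts the proof in \cite{LW}, which takes about a hundred pages, and adds several further steps. Here we prove their theorem directly.

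\medskip

We use the terminology of \cite{NW}. Let $\Gb$ be the identity component of a real linear algebraic group, with Lie algebra $\gf$, and let $\Gamma<\Gb$ be a lattice. A unipotent flow $U_t=\exp(t\bu)$ on $\Gb/\Gamma$ is \textbf{$\slf_2$-induced} if $\bu$ is a nonzero element of a subalgebra $\hf\cong\slf_2(\R)$ of $\gf$. It is \textbf{nonsplitting} if $\hf$ is not an ideal. The quotient always carries its Haar probability measure.

Let $(X,\mu,T_t)$ be an ergodic flow and let $\tau>0$ be integrable. Put
\[
\omega(x,t)=\int_0^t\tau(T_sx)\,ds .
\]
The time changed flow $T^\tau$ is defined by $T^\tau_{\omega(x,t)}x=T_tx$, and it preserves the probability measure $\mu_\tau$ proportional to $\tau\mu$. A factor map from $(X,\mu_\tau,T^\tau_t)$ to a second flow is called a \textbf{Kakutani factor map} with time change $\tau$. It is a \textbf{Kakutani equivalence} if it is an isomorphism.

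Given two quotients $\Gb_i/\Gamma_i$, let $\Gb_i'$ and $\Gamma_i'$ be the quotients of $\Gb_i$ and $\Gamma_i$ by the kernel of the action on $\Gb_i/\Gamma_i$, that is, by the normal core of $\Gamma_i$. We identify $\Gb_i/\Gamma_i$ with $\Gb_i'/\Gamma_i'$. A map $\phi:\Gb_1/\Gamma_1\to\Gb_2/\Gamma_2$ is \textbf{affine}, with \textbf{affine pair} $(g_0,\alpha)$, if $g_0\in\Gb_2'$, the map $\alpha:\Gb_1'\to\Gb_2'$ is a continuous surjective homomorphism, and
\[
\alpha(\Gamma_1')\subseteq g_0\Gamma_2'g_0^{-1},\qquad \phi(g\Gamma_1')=\alpha(g)g_0\Gamma_2'\quad\text{for a.e. }g\in\Gb_1'.
\]
The following is the main theorem of \cite{NW}, with their definition of time change rigidity written out.

\begin{Theorem}[Nguyen--Wei]\label{thm:main}
Let $(\Gb_i/\Gamma_i,\mu_i,U^{(i)}_t)$, $i=1,2$, be ergodic nonsplitting $\slf_2$-induced unipotent flows, and let $\psi$ be a Kakutani factor map from the first to the second.
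\begin{enumerate}
\item There is a measurable $\sigma:\Gb_1/\Gamma_1\to\R$ such that $x\mapsto U^{(2)}_{\sigma(x)}\psi(x)$ is affine.
\item Suppose that $\psi$ is a Kakutani equivalence. Then for every such $\sigma$ and every corresponding affine pair $(g_0,\alpha)$, the map $\alpha$ is an isomorphism and $\alpha(\Gamma_1')=g_0\Gamma_2'g_0^{-1}$.
\end{enumerate}
\end{Theorem}

We deduce it from a statement in which the source need not be homogeneous. Put $\Hb=\SL_2(\R)$ and
\[
U_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
A_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
W_R=\begin{pmatrix}0&R\\-1/R&0\end{pmatrix}.
\]

\begin{Theorem}\label{thm:general}
Let $\Hb$ act continuously on a locally compact separable metric space $X$, preserving an ergodic probability measure $\mu$. Let $\psi$ be a Kakutani factor map, with time change $\tau$, from $(X,\mu,U_t)$ to an ergodic nonsplitting $\slf_2$-induced unipotent flow $(\Gb/\Gamma,\nu,U_t)$. Put $c=\int\tau\,d\mu$. Then there is a measurable $\sigma:X\to\R$ such that $\phi(x)=U_{\sigma(x)}\psi(x)$ satisfies $\phi_*\mu=\nu$ and, for every $t\in\R$,
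\[
\phi(U_tx)=U_{ct}\phi(x)\qquad\text{for a.e. }x.
\]
\end{Theorem}

\subsection*{Main difficulty and overview of the proof}
The outer strategy is Ratner's renormalization \cite{Ra86}, in the form used in \cite{LW,NW}. One shows that
\[
\psi(A_1x)=b\,U_{f(x)}\psi(x)
\]
for a fixed element $b$ normalizing the flow and a measurable function $f$. The required translation is then formally $\sigma(x)=\sum_{j\ge0}e^{-2j}f(A_jx)$. The difficulty is that nothing is known about the size of $f$.

In \cite{LW} the partial sums are controlled by perturbing every point $A_jx$ into a good set. This needs an ergodic theorem that depends on a spectral gap. The gap can fail for general quotients. For this reason \cite{NW} decomposes the source group, obtains a gap on a subspace from strong relative property (T), and solves a cohomological equation in the remaining directions.

We do not visit the intermediate points. Instead we use the identity
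\begin{equation}\label{eq:weyl}
W_R\,x=W_{e^\ell R}\,A_\ell x .
\end{equation}
For large $R$, the horocycle through this point stays close for a long time to the horocycle through $x$, and also to the one through $A_\ell x$. Comparing the images of the three horocycles gives an element $g_R\in\Gb$ that carries $\psi(x)$ to $\psi(A_\ell x)$. A Diophantine property of $\psi(x)$ shows that, up to a central sign, $g_R$ is constant along a sequence of scales that starts at $e^{O(\ell)}$ and tends to infinity. The first scale bounds its norm by $e^{O(\ell)}$, and the limit shows that it normalizes the flow (Proposition~\ref{prop:A}). Both the existence of $b$ and the convergence of the series along good times follow quickly.

The comparison of two horocycles uses a version of the Basic Lemma of \cite{LW,NW}. The idea behind it is Ratner's \cite{Ra79}: distinct long stretches on which two orbits stay close are separated by much longer gaps. Kakutani--Bowen balls, the analysis scale by scale and the use of lattice point counting come from \cite{KVW}. Estimating the measure of points with a stabilizer element near the normalizer of $\hf$ comes from \cite[\S\S6--7]{LW}. We need only weak forms of these tools, and we prove them in full. A first derivative computation replaces the Chevalley representation and the Remez inequality, and a count of the roots of one polynomial replaces the combinatorial argument of \cite{LW}.

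Apart from textbook ergodic theory and Lie theory, the only result we quote is Ratner's measure classification. It enters in Section~\ref{sec:main}, after the time change has been removed.

\subsection*{Organization of the paper}
Section~\ref{sec:basic} concerns the target flow alone and ends with the Basic Lemma. Section~\ref{sec:behavior} describes how $\psi$ interacts with $W_R$ and $A_\ell$. Theorem~\ref{thm:general} is proved in Section~\ref{sec:renorm} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\subsection*{Convention}
Constants implied by $\ll$ and $O(\cdot)$ in Section~\ref{sec:basic} depend only on the target flow and on choices fixed once and for all. In later sections they may also depend on the source and on $\psi$. We use without comment that, in an ergodic probability preserving action of $\Hb$, the flow $U_t$ and the map $A_1$ are ergodic \cite[\S2.2]{Zi}.

\section{Basic properties of nonsplitting \texorpdfstring{$\slf_2$}{sl2}-induced flows}\label{sec:basic}

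In Sections~\ref{sec:basic}--\ref{sec:renorm} we fix an ergodic nonsplitting $\slf_2$-induced unipotent flow on $(Y,\nu)$, where $Y=\Gb/\Gamma$. We regard $\Gb$ as a closed connected subgroup of $\GL_d(\R)$. We write $\|\cdot\|$ for the operator norm and $\Gb_y$ for the stabilizer of $y\in Y$.

\subsection{The action of \texorpdfstring{$\Hb$}{H}}
Since $\Gb$ is linear and $\bu$ is a nonzero nilpotent element of $\hf$, there is a homomorphism $\iota:\Hb\to\Gb$ whose derivative has image $\hf$ and which satisfies $\iota(U_t)=\exp(t\bu)$. Write $\iota(A_t)=\exp(t\ba)$. We usually omit $\iota$ from products.

Recall that finite dimensional representations of $\Hb$ are polynomial, and that a nontrivial one is a proper map with kernel in $\{\pm I\}$. In particular $\iota(\Hb)$ is closed. Fix $m\ge2$ such that the entries of $\iota(h)$ and $\Ad(h)$ are polynomials of degree at most $m$ in the entries of $h$. Put
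\begin{gather*}
\Ub=\exp(\R\bu),\qquad \Nb=\{g\in\Gb:\Ad(g)\bu\in\R\bu\},\\
\Zb=\{g\in\Gb:\Ad(g)|_{\hf}=\mathrm{id}\}.
\end{gather*}
Let $F$ consist of those elements of $\{1,\iota(-I)\}$ that act trivially on $Y$. The kernel of the action is a discrete normal subgroup of a connected group, so $F$ is central. We note that
\begin{equation}\label{eq:readt}
\Ad(U_tz)\ba=\ba-2t\bu\qquad(t\in\R,\ z\in\Zb).
\end{equation}

\begin{Lemma}\label{lem:free}
For a.e. $y\in Y$ we have $\Gb_y\cap\Nb\subseteq\Zb$. In particular $\Gb_y\cap\Ub=\{1\}$.
\end{Lemma}

\begin{proof}
For $\gamma\in\Gamma$, the set of $g$ with $g\gamma g^{-1}\in\Nb$ is the zero set of a real analytic map, so it is null or all of $\Gb$. Hence, for a.e. $y$, every $\gamma\in\Gb_y\cap\Nb$ has all its conjugates in $\Nb$. Each vector $\Ad(h)\bu$, $h\in\Hb$, is then an eigenvector of $\Ad(\gamma)$. Among these vectors there are four of which any three form a basis of $\hf$. Thus $\Ad(\gamma)$ is a scalar on $\hf$, and the scalar is $1$ because brackets are preserved. The last assertion follows from \eqref{eq:readt}.
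\end{proof}

\subsection{Norms at scale \texorpdfstring{$R$}{R}}
Decompose $\gf$ into $\Hb$-modules as
\[
\gf=\hf\oplus\mf,\qquad \mf=\zf\oplus\rf,
\]
where $\zf$ is the Lie algebra of $\Zb$ and $\rf$ has no nonzero fixed vector. As $\hf$ is not an ideal, $\rf\neq0$. Fix a Euclidean norm on $\gf$ for which these sums are orthogonal, and let $v^0$ be the $\zf$-component of $v\in\mf$.

For $h\in\Hb$, let $|h|=|h^{-1}|$ be its operator norm as a $2\times2$ matrix. For $R\ge1$ and $v\in\mf$ put
\[
D_R=A_{\frac12\log R},\qquad |h|_R=|D_R^{-1}hD_R|,\qquad |v|_R=\max_{|t|\le R}|\Ad(U_t)v| .
\]
The matrix $D_R^{-1}hD_R$ has entries $h_{11},\ h_{12}/R,\ Rh_{21},\ h_{22}$.

\begin{Lemma}\label{lem:norms}
Let $1\le R\le R'$, $h\in\Hb$ and $v\in\mf$. Then
\begin{enumerate}
\item $|h|_R$ and $|h|_{R'}$ differ by a factor of at most $R'/R$;
\item $|v^0|\le|v|_R\le|v|_{R'}\ll(R'/R)^m|v|_R$;
\item $|\Ad(D_R^{-1})v-v^0|\ll R^{-1/2}|v|_R$.
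\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) holds because $|D_{R'/R}|^2=R'/R$. If a polynomial of degree at most $m$ is bounded by $1$ on $[-R,R]$, then its coefficient of $t^i$ is $O(R^{-i})$. This gives (2).

For (3) we may assume that $v$ lies in one of a fixed family of irreducible summands of $\rf$. Such a summand has a basis $\bx_0,\dots,\bx_q$ with $q\ge1$, $\ad(\bu)\bx_i=\bx_{i-1}$ and $\ad(\ba)\bx_i=(q-2i)\bx_i$, where $\bx_{-1}=0$. If $v=\sum c_i\bx_i$, the $\bx_0$-coordinate of $\Ad(U_t)v$ is $\sum c_it^i/i!$. So $|c_i|\ll R^{-i}|v|_R$, while $\Ad(D_R^{-1})v=\sum c_iR^{i-q/2}\bx_i$.
\end{proof}

\subsection{A measure estimate}
Put
\[
k=8md^2+8,\qquad \kappa=\frac1{100k}.
\]
The next lemma is the only place where we use $\rf\ne0$.

\begin{Lemma}\label{lem:measure}
There are $\delta_0>0$ and a nonempty open set $\mathcal O\subseteq Y$ with the following property. Let $B(T)$ be the set of products $phz$ with $p\in\Gb$, $h\in\Hb$, $z\in\Zb$ and
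\[
\|p-1\|\le T^{-k},\qquad |h|\le T,\qquad \|z-1\|\le\delta_0 .
\]
Then $E(T)=\{y\in\mathcal O:\Gb_y\cap B(T)\not\subseteq F\}$ has measure $O(T^{-2})$ as $T\to\infty$.
\end{Lemma}

\begin{proof}
Choose a nonempty relatively compact open set $\mathcal O$ and a neighborhood $V_0$ of $1$ in $\Gb$ such that
\begin{equation}\label{eq:inj}
\Gb_y\cap\bigl(V_0\cup\iota(-I)V_0\bigr)\subseteq F\qquad(y\in\mathcal O).
\end{equation}
If $\iota(-I)\in F$, this only asks for a lower bound on the injectivity radius. Otherwise we also take $\mathcal O$ to be a small neighborhood of a point moved by $\iota(-I)$.

Let $\Lb$ be the normalizer of $\hf$ in $\Gb$. It contains $\iota(\Hb)$ and $\Zb$, and its Lie algebra is $\hf\oplus\zf$. Let $\pi:\gf\to\rf$ be the projection, and fix a basis $(\xi_i)$ of $\rf$. The representation $l\mapsto\pi\Ad(l)|_\rf$ of $\Lb$ is nontrivial on $\Hb$. So if $z\in\Zb$ is close to $1$ and $hz$ acts almost trivially, then $h$ is close to $\pm I$. We can therefore choose $\delta_0$ so that, for large $T$, every product $phz$ as in the statement either lies in $V_0\cup\iota(-I)V_0$ or satisfies
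\begin{equation}\label{eq:trans}
|\pi(\xi_i-\Ad(hz)\xi_i)|\ge\delta_0
\end{equation}
for some $i$. Let $B_i(T)$ be the set of products that satisfy \eqref{eq:trans}. We claim that, for large $T$,
\begin{equation}\label{eq:escape}
e^{t\xi_i}B_i(T)e^{-t\xi_i}\cap B(T)=\emptyset\qquad\text{if }T^{-k/2}\le|t|\le T^{-k/4}.
\end{equation}
Let $o$ be the base point of $\Gb/\Lb$, and use $\xi\mapsto e^\xi o$, $\xi\in\rf$, as a chart near $o$. Points of $B(T)o$ have coordinate $O(T^{-k})$. On the other hand, the point
\[
e^{t\xi_i}\,phz\,e^{-t\xi_i}o=e^{t\xi_i}\,p\,e^{-t\Ad(hz)\xi_i}o
\]
has coordinate $t\,\pi(\xi_i-\Ad(hz)\xi_i)+O(T^{-k}+t^2T^{2m})$. By \eqref{eq:trans}, its norm is at least $\frac12\delta_0T^{-k/2}$. This proves \eqref{eq:escape}.

Let $\Omega\subseteq\Gb$ be a compact set whose image in $Y$ contains $\mathcal O$. For $\gamma\in\Gamma$ put
\[
\Omega_{\gamma,i}=\{g\in\Omega:g\gamma g^{-1}\in B_i(T)\}.
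\]
By \eqref{eq:inj}, the images of these sets cover $E(T)$. By \eqref{eq:escape}, the translates $\exp(jT^{-k/2}\xi_i)\Omega_{\gamma,i}$, for integers $0\le j\le T^{k/4}$, are pairwise disjoint. They lie in a fixed compact set, so $\Omega_{\gamma,i}$ has Haar measure $O(T^{-k/4})$.

If $\Omega_{\gamma,i}\ne\emptyset$, then $\|\gamma^{\pm1}\|\ll T^m$. Since $\Gamma$ is discrete, two distinct such elements satisfy
\[
\|\gamma-\gamma'\|\ge\|1-\gamma^{-1}\gamma'\|/\|\gamma^{-1}\|\gg T^{-m}.
\]
There are therefore $O(T^{2md^2})$ of them, and $\nu(E(T))\ll T^{2md^2-k/4}=T^{-2}$.
\end{proof}

Fix $\delta\in(0,\frac12)$ small enough for the following two conditions. First, every product of at most eight elements $\exp\zeta$, with $\zeta\in\zf$ and $|\zeta|\le\delta$, is within $\delta_0$ of $1$. Second,
\begin{equation}\label{eq:tube}
v\mapsto\iota(\Hb)\exp v\quad\text{is injective on }\{v\in\mf:|v|\le2\delta\}.
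\end{equation}

\begin{Definition}\label{def:small}
The \textbf{$R$-small} elements of $\Gb$ are the elements $\iota(h)$ with $|h|_R\le R^\kappa$, and the elements $\exp v$ with $v\in\mf$, $|v^0|\le\delta$ and $|v|_R\le R^\kappa$.

For $M\ge1$, let $Y_M$ be the set of $y\in Y$ with the following property: for all $R\ge M$, every element of $\Gb_y$ that is a product of at most eight $R$-small elements belongs to $F$.
\end{Definition}

Inverses of $R$-small elements are $R$-small. The sets $Y_M$ increase with $M$, and they are Borel because their complements are $\sigma$-compact.

\begin{Lemma}\label{lem:dioph}
Almost every $y\in Y$ belongs to some $Y_M$.
\end{Lemma}

\begin{proof}
Put $T_n=e^{n/(2k)}$. By Lemma~\ref{lem:measure} and the Borel--Cantelli lemma, a.e. $y$ satisfies $A_{-n}y\notin E(T_n)$ for all large $n$. By the ergodic theorem, for a.e. $y$ the set of $n$ with $A_{-n}y\in\mathcal O$ has a positive density. Fix $y$ with both properties. For every large $R$ there is then an $n$ such that
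\[
A_{-n}y\in\mathcal O\setminus E(T_n),\qquad R^{1-\kappa}\le Q\le R,\qquad\text{where }Q=e^{2n}.
\]
Note that $A_n=D_Q$ and $T_n=Q^{1/(4k)}$.

Let $\gamma\in\Gb_y$ be a product of at most eight $R$-small elements, and apply $g\mapsto A_{-n}gA_n$ to each factor. By Lemma~\ref{lem:norms}, a factor from $\Hb$ becomes an element of $\Hb$ of norm at most $R^{2\kappa}$. A factor $\exp v$ becomes $p\exp v^0$ with $\|p-1\|\ll R^\kappa Q^{-1/2}$. Moving all the factors $p$ to the left gives $A_{-n}\gamma A_n=phz$, where $z\in\Zb$ and
\[
\|p-1\|\ll R^{(32m+1)\kappa}Q^{-1/2},\qquad |h|\le R^{16\kappa},\qquad\|z-1\|\le\delta_0 .
\]
Our choice of $\kappa$ gives $(32m+1)\kappa<\frac1{20}$ and $16\kappa<(1-\kappa)/(4k)$. So for large $R$ we have $\|p-1\|\le Q^{-1/4}=T_n^{-k}$ and $|h|\le T_n$. Thus $A_{-n}\gamma A_n$ lies in $B(T_n)$ and fixes $A_{-n}y$. It belongs to the central subgroup $F$, and hence so does $\gamma$.
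\end{proof}

\subsection{Basic Lemma}
Near the identity of $\Gb$ we have local coordinates $g=h\exp v$, with $h\in\Hb$ near $I$ and $v\in\mf$ near $0$. Define
\[
P_g(r)=\bigl((h_{22}-rh_{21})^2-1,\ \Ad(U_r)v\bigr)\in\R\oplus\mf .
\]
This is a polynomial in $r$ of degree at most $m$, with values in a Euclidean space. Fix a neighborhood $V_1$ of $1$ on which the coordinates are defined, $|h|\le2$ and $|P_g(0)|<\delta$. For $g\in V_1$ put
\[
\lambda(g)=\inf\{|r|:|P_g(r)|=\delta\}\in(0,\infty].
\]
The sets $\{\lambda\ge L\}$ play the role of the Kakutani--Bowen balls of \cite{KVW}. Clearly $\lambda(g)\to\infty$ as $g\to1$. Also
\begin{equation}\label{eq:kak}
\lambda(g)\ge L\ge1\quad\Longrightarrow\quad |h|_L\ll1\ \text{ and }\ |v|_L\le\delta,
\end{equation}
since the first coordinate of $P_g(\pm L)$ gives $L|h_{21}|\le2$.

\begin{Lemma}[Basic Lemma]\label{lem:basic}
For every $M\ge1$ there are a neighborhood $V\subseteq V_1$ of $1$ and $c_0\in(0,1)$ with the following property. Let $y,y'\in Y$. Let $S$ be a set of measure at least $R/M$ contained in an interval of length $R>0$, and let $\beta:S\to\R$ be $M$-Lipschitz. Suppose that, for every $t\in S$,
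\[
U_ty\in Y_M\qquad\text{and}\qquad U_{\beta(t)}y'=g_tU_ty\ \text{ with }g_t\in V .
\]
Then $\lambda(g_t)\ge c_0R$ for some $t\in S$.
\end{Lemma}

\begin{proof}
Let $L_0\ge M$ be a power of $2$ that is large in terms of $M$, and choose $V$ so that $\lambda\ge L_0$ on $V$. For each power of two $L\ge L_0$ put
\[
S_L=\{t\in S:L\le\lambda(g_t)<2L\}.
\]
We show that $S_L$ meets each interval of length $L^{1+\kappa/2}$ in a set of outer measure at most $8mL$.

Let $t,t'\in S_L$ lie in such an interval. Put $r=t'-t$ and $s=\beta(t')-\beta(t)$, and write $g_t=h\exp v$ and $g_{t'}=h'\exp v'$. The element $g_t^{-1}U_{-s}g_{t'}U_r$ fixes $U_ty$. By \eqref{eq:kak} and the bounds $|r|,|s|\le ML^{1+\kappa/2}$, it is a product of six $L$-small elements. Hence it lies in $F$, which means that
\[
h'\exp v'\in F\,U_shU_{-r}\exp(\Ad(U_r)v).
\]
Conjugate this relation by $D_L^{-1}$. By Lemma~\ref{lem:norms}(2), $|\Ad(U_r)v|_L\ll L^{m\kappa/2}\le L^{1/4}$. By Lemma~\ref{lem:norms}(3), both $\Ad(D_L^{-1})v'$ and $\Ad(D_L^{-1}U_r)v$ then have norm at most $\delta+O(L^{-1/4})\le2\delta$. So \eqref{eq:tube} gives
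\[
v'=\Ad(U_r)v,\qquad h'=\pm U_shU_{-r}.
\]
Left multiplication by $U_s$ does not change the bottom row of a matrix. Therefore $P_{g_{t'}}(\cdot)=P_{g_t}(\cdot+r)$. Since $\lambda(g_{t'})<2L$, the number $r$ is within $2L$ of a real root of the nonzero polynomial $|P_{g_t}|^2-\delta^2$. There are at most $2m$ such roots. Keeping $t$ fixed and varying $t'$ gives the bound $8mL$.

It follows that $S_L$ has outer measure at most $8m(RL^{-\kappa/2}+L)$. If $\lambda(g_t)<c_0R$ for all $t\in S$, summing over the powers of two in $[L_0,c_0R]$ gives
\[
R/M\ll(L_0^{-\kappa/2}+c_0)R .
\]
This is false when $L_0$ is large and $c_0$ is small in terms of $M$.
\end{proof}

\section{Behavior of \texorpdfstring{$\psi$}{psi} under Weyl and diagonal elements}\label{sec:behavior}

In this section and the next, $X,\mu,\psi,\tau,c$ are as in Theorem~\ref{thm:general}. An almost everywhere equivariant Borel map agrees a.e. with a map that is strictly equivariant on an invariant conull set \cite[Proposition~B.5]{Zi}. We may thus assume that there is a $U_t$-invariant conull Borel set $X_0$ on which the time changed flow is defined and
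\begin{equation}\label{eq:conj}
\psi(U_tx)=U_{\omega(x,t)}\psi(x),\qquad\omega(x,t+s)=\omega(x,t)+\omega(U_tx,s)
\end{equation}
for all $s,t\in\R$. Since $\mu$ and $\mu_\tau$ are equivalent, preimages of null sets under $\psi$ are null.

For a.e. $x$, the ratio $\omega(x,t)/t$ is positive and continuous in $t\neq0$. It tends to $\tau(x)$ as $t\to0$ by Lebesgue differentiation, and to $c$ as $|t|\to\infty$ by the ergodic theorem. Hence it is bounded away from $0$ and $\infty$, with bounds depending on $x$.

\subsection{Weyl elements}
For $t\ne0$ put $t^*=-R^2/t$. Matrix multiplication gives
\begin{equation}\label{eq:travel}
U_{t^*}W_R=\begin{pmatrix}R/t&0\\-1/R&t/R\end{pmatrix}U_t .
\end{equation}
So for large $R$ the horocycles through $x$ and $W_Rx$ are close as long as $t/R$ is close to $1$. The next proposition is an analogue of \cite[Lemma~11.8]{LW} for this pair of horocycles.

\begin{Proposition}\label{prop:W}
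There are $K_1\subseteq X$ with $\mu(K_1)>0.9$ and $C_1\ge1$ with the following property. If $R\ge C_1$ and $x,W_Rx\in K_1$, then there are $h\in\Hb$ and $v\in\mf$ such that
\[
\psi(W_Rx)=h\exp(v)\psi(x),\qquad |h|_R\le C_1,\quad|v|_R\le C_1,\quad|v^0|\le\delta .
\]
\end{Proposition}

\begin{proof}
By Lusin's theorem and Lemma~\ref{lem:dioph}, there are $M\ge1$ and a compact set $K_0\subseteq X_0$ with $\mu(K_0)>0.9$ such that $\psi|_{K_0}$ is continuous, $\psi(K_0)\subseteq Y_M$, and
\begin{equation}\label{eq:lip}
M^{-1}\le\omega(x,t)/t\le M\qquad(x\in K_0,\ t\ne0).
\end{equation}
Let $V$ and $c_0$ be given by Lemma~\ref{lem:basic} for the constant $2M^2$. By compactness there is a neighborhood $V'$ of $I$ in $\Hb$ such that $\psi(hx)\in V\psi(x)$ whenever $h\in V'$ and $x,hx\in K_0$. Choose $\rho\in(0,0.1)$ so that, for all large $R$, the lower triangular matrix in \eqref{eq:travel} lies in $V'$ for every $t$ in
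\[
J=[R,(1+\rho)R].
\]
The map $t\mapsto t^*$ sends $J$ onto $J^*=[-R,-R/(1+\rho)]$, with derivative between $(1+\rho)^{-2}$ and $1$.

By the ergodic theorem there is $K_1\subseteq X_0$ with $\mu(K_1)>0.9$ such that, for all $R$ beyond a fixed threshold and all $x\in K_1$, the orbit $U_tx$ spends at least nine tenths of each of $J$ and $J^*$ in $K_0$.

Let $R$ be large, and let $x$ and $x'=W_Rx$ belong to $K_1$. Then
\[
S_0=\{t\in J:U_tx\in K_0,\ U_{t^*}x'\in K_0\}
\]
has measure at least $\rho R/2$. For $t\in S_0$, \eqref{eq:conj} and \eqref{eq:travel} give
\[
U_{\omega(x,t)}\psi(x)\in Y_M,\qquad U_{\omega(x',t^*)}\psi(x')\in V\,U_{\omega(x,t)}\psi(x).
\]
By \eqref{eq:lip} and the cocycle identity, $t\mapsto\omega(x,t)$ is $M$-bi-Lipschitz on $S_0$. Its image $S$ has measure at least $\rho R/(2M)$ and lies in an interval of length $M\rho R$. For the same reason the map $\omega(x,t)\mapsto\omega(x',t^*)$ is $M^2$-Lipschitz on $S$.

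Lemma~\ref{lem:basic} now provides $t\in S_0$ and $g=h_1\exp v_1$ with $\lambda(g)\ge c_0\rho R$ such that $U_s\psi(x')=gU_r\psi(x)$, where $r=\omega(x,t)$ and $s=\omega(x',t^*)$. Applying \eqref{eq:lip} at $U_tx$ and $U_{t^*}x'$ gives $|r|,|s|\le2MR$. Take
\[
h=U_{-s}h_1U_r,\qquad v=\Ad(U_{-r})v_1 .
\]
Then $v^0=v_1^0$, and the required bounds follow from \eqref{eq:kak} with $L=c_0\rho R$ and Lemma~\ref{lem:norms}(1),(2).
\end{proof}

\subsection{Diagonal elements}
The following is the key step. It makes no assumption on the points $A_jx$ with $0<j<\ell$.

\begin{Proposition}\label{prop:A}
There are $K\subseteq X$ with $\mu(K)>\frac12$ and $C_2\geq1$ with the following property. If $\ell\ge1$ and $x,A_\ell x\in K$, then
\[
\psi(A_\ell x)=g\psi(x)\qquad\text{for some }g\in\Nb\text{ with }\|\Ad(g)\|\le e^{C_2\ell}.
\]
\end{Proposition}

\begin{proof}
Put $\epsilon=\kappa/3$ and $\mathcal Q(x)=\{q\in\N:W_{e^q}x\in K_1\}$. Since $W_{e^q}=A_qW_1$, the set $\mathcal Q(x)$ has density $\mu(K_1)$ for a.e. $x$. So we can choose $q_0$ with $e^{\epsilon q_0}\ge C_1$, and $K\subseteq K_1$ with $\mu(K)>\frac12$, such that every $x\in K$ satisfies
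\[
\psi(x)\in Y_{e^{q_0}},\qquad \mathcal Q(x)\cap(q,(1+\epsilon)q]\ne\emptyset\quad\text{for all real }q\ge q_0 .
\]

Let $x,A_\ell x\in K$. Let $q_1<q_2<\cdots$ be the elements of $\mathcal Q(x)$ that exceed $q_0+\ell/\epsilon$, and put $R_i=e^{q_i}$. Then
\begin{equation}\label{eq:scales}
\log R_1\ll\ell,\qquad e^\ell R_{i+1}\le R_i^{1+2\epsilon}.
\end{equation}
By \eqref{eq:weyl}, Proposition~\ref{prop:W} applies to $x$ at scale $R_i$ and to $A_\ell x$ at scale $e^\ell R_i$. It gives
\[
h_i\exp(v_i)\psi(x)=\psi(W_{R_i}x)=h_i'\exp(v_i')\psi(A_\ell x).
\]
Thus $\psi(A_\ell x)=g_i\psi(x)$, where
\[
g_i=\exp(-v_i')\,\tilde h_i\exp(v_i),\qquad\tilde h_i=(h_i')^{-1}h_i .
\]
By Lemma~\ref{lem:norms},
\begin{equation}\label{eq:bounds}
|v_i|_{R_i}\le C_1,\qquad|v_i'|_{R_i}\le C_1,\qquad|\tilde h_i|_{R_i}\le C_1^2e^\ell .
\end{equation}

\emph{Consecutive scales.} The element $g_i^{-1}g_{i+1}$ fixes $\psi(x)$. It is a product of eight factors, each of which satisfies the bounds of Proposition~\ref{prop:W} at some scale in $[R_i,R_i^{1+2\epsilon}]$. Since $C_1R_i^{2\epsilon}\le R_i^\kappa$, Lemma~\ref{lem:norms} shows that all eight are $R_i$-small. Hence $g_i^{-1}g_{i+1}\in F$. It follows that $g_i\in Fg_1$ for every $i$.

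\emph{The first scale.} By \eqref{eq:bounds}, $|\tilde h_1|\le C_1^2e^\ell R_1$ and $|v_1|,|v_1'|\le C_1$. With \eqref{eq:scales} this gives $\|\Ad(g_1)\|\le e^{C_2\ell}$, where $C_2$ is independent of $x$ and $\ell$.

\emph{The limit.} The sequences $g_i$, $v_i$ and $v_i'$ are relatively compact. Since $\iota$ is proper, so is $\tilde h_i$. Pass to a subsequence along which $(v_i,v_i',\tilde h_i)$ converges to $(v,v',h)$. By \eqref{eq:bounds}, the lower left entry of $h$ vanishes, and the polynomials $\Ad(U_t)v$ and $\Ad(U_t)v'$ are bounded on $\R$, hence constant. So $h$ normalizes $\Ub$, while $\exp v$ and $\exp v'$ centralize it. Therefore
\[
g_1\in F\exp(-v')\,h\exp(v)\subseteq\Nb,
\]
and we take $g=g_1$.
\end{proof}

For $\ell=1$, ergodicity removes the dependence of $g$ on $x$ modulo $\Ub$, as in \cite[\S10]{LW}.

\begin{Lemma}\label{lem:b}
There are $b\in\Nb$ and a measurable $f:X\to\R$ such that
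\begin{equation}\label{eq:b}
\psi(A_1x)=b\,U_{f(x)}\psi(x)\quad\text{for a.e. }x,\qquad bU_tb^{-1}=U_{e^2t}.
\end{equation}
Moreover, for every $t$ and a.e. $x$,
\begin{equation}\label{eq:f}
\omega(x,t)+f(U_tx)-f(x)=e^{-2}\omega(A_1x,e^2t).
\end{equation}
\end{Lemma}

\begin{proof}
For $x\in X_0\cap A_{-1}X_0$ put
\[
\mathcal E(x)=\{g\in\Nb:\psi(A_1x)\in g\Ub\psi(x)\}.
\]
By \eqref{eq:conj}, $\mathcal E(U_tx)=\mathcal E(x)$. By Lemma~\ref{lem:free}, for a.e. $x$ this set is empty or has the form $g\Ub(\Gb_{\psi(x)}\cap\Zb)$. It is then closed, by \eqref{eq:readt}.

A closed set is determined by which members of a countable base of $\Gb$ it meets. The event that $\mathcal E(x)$ meets a given open set is Borel and $U_t$-invariant, so it is null or conull. Hence $\mathcal E(x)$ is a.e. equal to a fixed set. This set is nonempty by Proposition~\ref{prop:A}, because $\mu(K\cap A_{-1}K)>0$. Choose $b$ in it. The first relation in \eqref{eq:b} then holds with a number $f(x)$ that is unique by Lemma~\ref{lem:free}, and therefore measurable in $x$.

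Write $bU_tb^{-1}=U_{\chi t}$ with $\chi\neq0$. Computing $\psi(A_1U_tx)=\psi(U_{e^2t}A_1x)$ in two ways gives
\[
\omega(x,t)+f(U_tx)-f(x)=\chi^{-1}\omega(A_1x,e^2t).
\]
Divide by $t$ and let $t\to\infty$. The two sides converge in measure to $c$ and $\chi^{-1}e^2c$. Hence $\chi=e^2$.
\end{proof}

\section{Renormalization}\label{sec:renorm}

\begin{Lemma}\label{lem:sigma}
There is a measurable $\sigma:X\to\R$ such that $\sigma(x)=f(x)+e^{-2}\sigma(A_1x)$ for a.e. $x$.
\end{Lemma}

\begin{proof}
Put $f_n(x)=\sum_{j=0}^{n-1}e^{-2j}f(A_jx)$. Iterating \eqref{eq:b} gives $\psi(A_nx)=b^nU_{f_n(x)}\psi(x)$ for a.e. $x$.

Let $\ell\ge1$ be an integer. For a.e. $x\in K\cap A_{-\ell}K$, take $g$ from Proposition~\ref{prop:A}. The element $g^{-1}b^\ell U_{f_\ell(x)}$ lies in $\Nb$ and fixes $\psi(x)$, so it lies in $\Zb$ by Lemma~\ref{lem:free}. By \eqref{eq:readt},
\[
\ba-2f_\ell(x)\bu=\Ad(b^{-\ell}g)\ba .
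\]
Hence $|f_\ell(x)|\le e^{C_3\ell}$, with $C_3$ independent of $x$ and $\ell$.

Let $n_1<n_2<\cdots$ be the positive integers $n$ with $A_nx\in K$. For a.e. $x$, the ergodic theorem gives $n_{i+1}/n_i\to1$. So for large $i$,
\[
|f_{n_{i+1}}(x)-f_{n_i}(x)|=e^{-2n_i}|f_{n_{i+1}-n_i}(A_{n_i}x)|\le e^{-2n_i+C_3(n_{i+1}-n_i)}\le e^{-n_i}.
\]
Thus $\sigma(x)=\lim_if_{n_i}(x)$ exists. To obtain the equation, let $i\to\infty$ in $f_{n_i}(x)=f(x)+e^{-2}f_{n_i-1}(A_1x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\phi(x)=U_{\sigma(x)}\psi(x)$, with $\sigma$ from Lemma~\ref{lem:sigma}. Then $\phi(U_tx)=U_{\theta(x,t)}\phi(x)$, where
\[
\theta(x,t)=\omega(x,t)+\sigma(U_tx)-\sigma(x).
\]
By \eqref{eq:f} and Lemma~\ref{lem:sigma}, for every $t$ we have $\theta(x,t)=e^{-2}\theta(A_1x,e^2t)$ for a.e. $x$. So $\theta(\cdot,t)$ has the same distribution as $e^{-2n}\theta(\cdot,e^{2n}t)$ for every $n$. The latter converges in measure to $ct$. Hence $\theta(x,t)=ct$ for a.e. $x$.

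In particular $\phi_*\mu$ is $U_t$-invariant. Let $\varphi\in C_c(Y)$. The set of $y$ for which $\frac1T\int_0^T\varphi(U_ty)\,dt\to\int\varphi\,d\nu$ is conull and $U_t$-invariant. For a.e. $x$ it contains $\psi(x)$, and therefore also $\phi(x)$. Integrating these averages against $\phi_*\mu$ gives $\int\varphi\,d\phi_*\mu=\int\varphi\,d\nu$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $X_i=\Gb_i/\Gamma_i=\Gb_i'/\Gamma_i'$. As in Section~\ref{sec:basic}, the flow $U^{(1)}_t$ extends to an action of $\Hb$ on $X_1$ through a homomorphism $\iota_1:\Hb\to\Gb_1$. Theorem~\ref{thm:general} gives a measure preserving map $\phi(x)=U^{(2)}_{\sigma(x)}\psi(x)$ that intertwines $U^{(1)}_t$ with $U^{(2)}_{ct}$.

\subsection{The map \texorpdfstring{$\phi$}{phi} is affine}
This is the classical rigidity of factor maps \cite{Wi85,Wi87}. We recall how it follows from measure classification, as in \cite[Corollary~6]{Ra90}.

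\begin{Theorem}[Ratner {\cite[Theorem~1]{Ra91}}]\label{thm:ratner}
Let $G$ be a connected Lie group and $\Lambda<G$ a lattice. A probability measure on $G/\Lambda$ that is invariant and ergodic under an $\Ad$-unipotent one-parameter subgroup is concentrated on a single orbit of its stabilizer in $G$.
\end{Theorem}

Apply this to the measure $(\mathrm{id},\phi)_*\mu_1$ on $X_1\times X_2$, which is invariant and ergodic under $(U^{(1)}_t,U^{(2)}_{ct})$. Its stabilizer is the closed subgroup
\[
\mathbf J=\{(g,g')\in\Gb_1'\times\Gb_2':\phi(gx)=g'\phi(x)\text{ for a.e. }x\}.
\]
By Theorem~\ref{thm:ratner}, the projection of $\mathbf J$ to $\Gb_i'$ has a conull orbit in $X_i$. This projection is therefore a subgroup of positive Haar measure, so it is the whole connected group $\Gb_i'$. If $(1,g')\in\mathbf J$, then $g'$ fixes a.e. point of $X_2$, so $g'=1$. Hence $\mathbf J$ is the graph of a continuous surjective homomorphism $\alpha:\Gb_1'\to\Gb_2'$.

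By Fubini's theorem there is $x_1\in X_1$ with $\phi(gx_1)=\alpha(g)\phi(x_1)$ for a.e. $g$. So there is $g_0\in\Gb_2'$ with $\phi(g\Gamma_1')=\alpha(g)g_0\Gamma_2'$ for a.e. $g$. Comparing $g$ with $g\gamma$, for $\gamma\in\Gamma_1'$, gives $\alpha(\Gamma_1')\subseteq g_0\Gamma_2'g_0^{-1}$. This proves (1).

\subsection{The case of a Kakutani equivalence}
Suppose that $\psi$ is injective on a conull set $X'$, and let $T^\tau_t$ be the time changed flow on $X_1$. The set $X''$ of $x\in X_0$ such that $T^\tau_tx\in X'$ for a.e. $t$ is conull. Let $x,x'\in X''$ satisfy $\psi(x')=U^{(2)}_s\psi(x)$. Then $\psi(T^\tau_tx')=\psi(T^\tau_{t+s}x)$ for all $t$, and for some $t$ both arguments lie in $X'$. So $x$ and $x'$ lie on the same orbit of $\Ub_1=\{U^{(1)}_t:t\in\R\}$.

Now let $\sigma$ be any measurable function for which $U^{(2)}_{\sigma(\cdot)}\psi(\cdot)$ is affine, and let $(g_0,\alpha)$ be an affine pair for this map. Let $\eta\in\Gb_1$ be such that its image in $\Gb_1'$ lies in $\alpha^{-1}(g_0\Gamma_2'g_0^{-1})$. For a.e. $g\in\Gb_1$, the affine map takes the same value at $g\eta\Gamma_1$ and $g\Gamma_1$. By the previous paragraph, $g\eta\Gamma_1\in\Ub_1g\Gamma_1$ for a.e. $g$.

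Since $\Gamma_1$ is countable, there is $\gamma\in\Gamma_1$ such that $g\eta\gamma g^{-1}\in\Ub_1$ for all $g$ in a set of positive measure. The unipotent group $\Ub_1$ is defined by polynomial equations, so by analyticity this holds for every $g\in\Gb_1$ (compare \cite[\S7.1]{NW}). Taking $g=1$ and $g=\iota_1(W_1)$, we find that $\eta\gamma$ lies in the images of both the upper and the lower unipotent subgroup of $\Hb$. Hence $\eta\gamma=1$ and $\eta\in\Gamma_1$.

We have shown that $\alpha^{-1}(g_0\Gamma_2'g_0^{-1})=\Gamma_1'$. As $\alpha$ is surjective, $\alpha(\Gamma_1')=g_0\Gamma_2'g_0^{-1}$. The kernel of $\alpha$ is a normal subgroup of $\Gb_1'$ contained in $\Gamma_1'$, so it is trivial. This proves (2) and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
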